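\documentclass{article}
\usepackage[left=1.4in,right=1.4in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Bif}{\mathrm{Alg}_{\mathrm{bif}}}
\newcommand{\Fil}{\mathrm{Alg}_{\mathrm{fil}}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fb}{\bar F}
\newcommand{\bq}{\mathbf{q}}
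\newcommand{\bj}{\mathbf{j}}
\newcommand{\an}[1]{\langle #1\rangle}

\title{Pluripotential Quillen equivalences\\ for algebras in truncated multicomplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct two families of model structures on algebras over an operad in $N$-multicomplexes. In the first, weak equivalences are detected on pages $r$ and $s$ of the two spectral sequences. In the second, they must also preserve total cohomology. For both families the truncation adjunctions are Quillen equivalences, and the homotopy theory depends on none of $N$, $r$, $s$. In particular, commutative algebras in $4$-multicomplexes are Quillen equivalent to Stelzig's pluripotential model category. This extends a theorem of Hu and answers his question.
\end{abstract}

\section{Introduction}

An $N$-multicomplex is a cochain complex with an extra grading for which the differential has $N$ homogeneous components. Differential forms on a complex manifold give an example with $N=2$, and forms on an almost complex manifold give one with $N=4$ \cite{CW}. The grading determines two filtrations, hence two spectral sequences ${}'E$ and ${}''E$. In both examples all of this structure is compatible with the wedge product.

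Model structures governed by one page of one spectral sequence were constructed by Cirici, Egas Santander, Livernet, and Whitehouse for filtered complexes and bicomplexes \cite{CELW}. Fu, Guan, Livernet, and Whitehouse extended them to $N$-multicomplexes and proved independence of $N$ \cite{FGLW}. Brotherston showed that totalization is a Quillen equivalence between bicomplexes and filtered complexes \cite{Br1}, and studied monoidal properties on the filtered side \cite{Br2}. Cirici, Livernet, and Whitehouse then constructed model structures on $N$-multicomplexes governed by ${}'E_r$ and ${}''E_s$ together \cite{CLW}. The work closest to ours is that of Hu \cite{Hu}. He proved that truncation gives Quillen equivalences from the structures with indices $(N,r,s+1)$ and $(N,r+1,s)$ to the one with indices $(N-1,r,s)$.

Three matters of geometric interest lie outside Hu's theorem. First, it ignores products. Second, its weak equivalences of bicomplexes are coarser than those of Stelzig's pluripotential homotopy theory \cite{St}, which are the maps preserving Bott--Chern and Aeppli cohomology; see \cite{MS,SG} for recent developments of that theory. Hu asks, in the last remark of \cite{Hu}, for a model structure on commutative algebras in $4$-multicomplexes that is Quillen equivalent to Stelzig's. Third, truncation preserves the number $r+s-N$. It therefore cannot compare $(2,0,0)$ with $(2,1,1)$, or with the case $(4,2,2)$ proposed for almost complex manifolds in the introduction of \cite{CLW}. We address all three.

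Let $R$ be a commutative unital ring and $\cP$ an operad in $R$-modules. We assume throughout that
\begin{equation}\label{hyp}
\text{$\cP$ is a nonsymmetric operad, \quad or \quad $R$ is a $\QQ$-algebra.}
\end{equation}
This covers the trivial operad and associative algebras over any ring, and commutative, Lie and Poisson algebras in characteristic zero. Write $\Alg_N$ for the category of $\cP$-algebras in $N$-multicomplexes. Write $\Fil$ and $\Bif$ for the categories of differential graded $\cP$-algebras with one, respectively two, exhaustive multiplicative filtrations. No boundedness or flatness is assumed.

Let $W^{\spe}_{r,s}$ be the class of maps inducing isomorphisms on ${}'E_{r+1}$ and ${}''E_{s+1}$. Let $W^{\pp}_{r,s}\subset W^{\spe}_{r,s}$ consist of those which also induce isomorphisms on total cohomology. The superscripts stand for \emph{spectral} and \emph{pluripotential}. As in \cite{CLW}, an \emph{$(r,s)$-fibration} is a map that is surjective on ${}'E_i$ for $0\le i\le r$ and on ${}''E_j$ for $0\le j\le s$.

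\begin{theorem}\label{main}
Assume \eqref{hyp}. Let $N\ge2$, $r,s\ge0$ and $\bullet\in\{\spe,\pp\}$.
\begin{enumerate}[(1)]
\item The class $W^\bullet_{r,s}$ and the $(r,s)$-fibrations define a right proper combinatorial model structure $(\Alg_N)^\bullet_{r,s}$.
\item For $N\ge3$, the truncation adjunctions are Quillen equivalences
\[
\begin{aligned}
\bq_+:(\Alg_N)^\bullet_{r,s+1}&\ \rightleftarrows\ (\Alg_{N-1})^\bullet_{r,s}:\bj_+,\\
\bq_-:(\Alg_N)^\bullet_{r+1,s}&\ \rightleftarrows\ (\Alg_{N-1})^\bullet_{r,s}:\bj_-.
\end{aligned}
\]
\item The $\infty$-category underlying $(\Alg_N)^{\pp}_{r,s}$ is the localization of $\Bif$ at the maps that are quasi-isomorphisms on every step of each filtration. The one underlying $(\Alg_N)^{\spe}_{r,s}$ is the product of two copies of the localization of $\Fil$ at the graded quasi-isomorphisms.
\item For all $N'\ge2$ and $r',s'\ge0$, a zigzag of Quillen equivalences joins $(\Alg_N)^\bullet_{r,s}$ to $(\Alg_{N'})^\bullet_{r',s'}$.
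\end{enumerate}
\end{theorem}

Hu's theorem is part (2) for the trivial operad and $\bullet=\spe$; we do not use it. For commutative algebras over a field of characteristic zero, $(\Alg_2)^{\pp}_{0,0}$ turns out to be Stelzig's model category, so the composite
\[
\bq_+\bq_-:(\Alg_4)^{\pp}_{1,1}\ \rightleftarrows\ (\Alg_2)^{\pp}_{0,0}:\bj_-\bj_+
\]
answers Hu's question. The finer weak equivalences are necessary here: none of the spectral structures is equivalent to Stelzig's (Proposition~\ref{different}).

The proof uses no cell attachments. We embed $N$-multicomplexes in bifiltered complexes and study the right adjoint $\Psi$ of the embedding, which respects algebra structures for formal reasons. The main step, Proposition~\ref{counit}, shows that $\Psi K\to K$ is a weak equivalence for a class of bifiltered complexes that we call flabby. Every algebra has a natural flabby replacement, so the embedding has an explicit multiplicative homotopy inverse.

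Section~2 fixes conventions and recalls d\'ecalage. Section~3 studies $\Psi$ and identifies the two homotopy theories. Section~4 constructs the model structures. Section~5 derives the Quillen equivalences and makes the comparison with Stelzig's theory.

\section{Filtrations and weak equivalences}

Complexes are $\ZZ$-graded cochain complexes of $R$-modules, and tensor products follow the Koszul sign rule. We fix $N\ge2$ and put $m=N-1\ge1$.

\begin{definition}[$N$-multicomplex]
An $N$-multicomplex is a complex $(X,d)$ with decompositions $X^n=\bigoplus_{w\in\ZZ}X^n_w$ such that $d=d_0+\dots+d_m$ and $d_i(X^n_w)\subset X^{n+1}_{w+i}$. We call $w$ the \emph{weight} and $H(X,d)$ the \emph{total cohomology}. Morphisms are chain maps preserving weights. Weights add under tensor products, so an object of $\Alg_N$ is an $N$-multicomplex with a dg $\cP$-algebra structure whose operations add weights.
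\end{definition}

The conventions of \cite{CLW,Hu} use modules $X^{p,q}$ and operators $\delta_i$ with $\sum_{i+j=l}(-1)^i\delta_i\delta_j=0$. They correspond to ours through $X^n_w=X^{-w,n-w}$ and $d_i=(-1)^{in}\delta_i$ on $X^n$.

\begin{definition}[bifiltered complex]
A \emph{filtration} is decreasing, indexed by $\ZZ$ and exhaustive; it need not be separated. A \emph{bifiltered} module or complex $K$ has two filtrations $F,\Fb$, by submodules or subcomplexes, and morphisms preserve both. We write
\[
K\an{a,b}=F^aK\cap\Fb^bK.
\]
A filtration of a dg $\cP$-algebra is \emph{multiplicative} if each operation of arity $k\ge0$ maps $F^{a_1}\times\dots\times F^{a_k}$ into $F^{a_1+\dots+a_k}$.
\end{definition}

An $N$-multicomplex is bifiltered by
\begin{equation}\label{embed}
F^aX^n=\bigoplus_{w\ge a}X^n_w,\qquad \Fb^bX^n=\bigoplus_{w\le mn-b}X^n_w .
\end{equation}
Thus $X^n\an{a,b}$ is the finite sum of the $X^n_w$ with $a\le w\le mn-b$. In particular $X^n_w=X^n\an{w,mn-w}$. We may therefore regard $N$-multicomplexes as a full subcategory of bifiltered complexes, and $\Alg_N$ as a full subcategory of $\Bif$.

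We index the spectral sequence of a filtered complex by filtration and total degree. With $Z_i^{c,n}=\{x\in F^cK^n: dx\in F^{c+i}K^{n+1}\}$, its pages are
\begin{equation}\label{pages}
E_0^{c,n}=\gr^c_FK^n,\qquad
E_{i+1}^{c,n}=Z_{i+1}^{c,n}\big/\bigl(Z_i^{c+1,n}+dZ_i^{c-i,n-1}\bigr).
\end{equation}
For a bifiltered complex, ${}'E$ and ${}''E$ denote the spectral sequences of $F$ and $\Fb$. On multicomplexes they are those of \cite{CLW}, up to indexing and signs, because the involution used there replaces the weight $w$ by $mn-w$.

The definitions of $W^{\spe}_{r,s}$ and $W^{\pp}_{r,s}$ now make sense for bifiltered complexes. These classes are closed under retracts, have the two-out-of-three property, and all contain $W^{\pp}_{0,0}$. We call the members of $W^{\pp}_{0,0}$ \emph{filtered equivalences}. To detect them, put
\[
L_{a,b}(K)^n=F^aK^n\oplus\Fb^bK^n\oplus K^{n-1},\qquad d(x,y,z)=(dx,\,dy,\,x-y-dz).
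\]
This is the homotopy fibre of the difference map $F^aK\oplus\Fb^bK\to K$. For bicomplexes it is a version of the Bigolin--Schweitzer complex; see \cite{MS}.

\begin{lemma}\label{detect}
For a morphism $f$ of bifiltered complexes, the following are equivalent.
\begin{enumerate}[(1)]
\item $f$ is a filtered equivalence.
\item $F^af$ and $\Fb^bf$ are quasi-isomorphisms for all $a,b$.
\item $L_{a,b}(f)$ is a quasi-isomorphism for all $a,b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (1) says that $f$, $\gr_Ff$ and $\gr_{\Fb}f$ are quasi-isomorphisms. If it holds, $f$ is a quasi-isomorphism on $F^c/F^a$ for all $c<a$, hence on the union $K/F^a$, hence on $F^a$. The same applies to $\Fb$, which gives (2). If (2) holds, then $f$ is a quasi-isomorphism by exhaustiveness, and (3) follows. Finally,
\[
L_{a,b}/L_{a+1,b}=\gr^a_F,\qquad L_{a,b}/L_{a,b+1}=\gr^b_{\Fb},
\]
and $x\mapsto(x,x,0)$ is a quasi-isomorphism $K\to\bigcup_{a,b}L_{a,b}(K)$. So (3) implies (1).
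\end{proof}

Note that no condition is imposed on the intersections $K\an{a,b}$.

A functor between categories with weak equivalences is \emph{homotopical} if it preserves them. A homotopical functor is a \emph{homotopy equivalence} if there is a homotopical functor in the opposite direction such that both composites are joined to the identities by zigzags of natural weak equivalences. It then induces an equivalence of homotopy categories and of $\infty$-categorical localizations \cite{DK}.

We shall use the iterates of Deligne's d\'ecalage \cite[1.3.3]{De} and of the shift:
\begin{align*}
(D_rF)^aK^n&=\{x\in F^{a+rn}K^n: dx\in F^{a+r(n+1)}K^{n+1}\}=Z_r^{a+rn,n},\\
(S_rF)^aK^n&=F^{a-rn}K^n.
\end{align*}
Both are exhaustive filtrations by subcomplexes. Both are multiplicative if $F$ is, in the first case by the Leibniz rule. Set
\[
D_{r,s}K=(K,D_rF,D_s\Fb),\qquad S_{r,s}K=(K,S_rF,S_s\Fb).
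\]
The next lemma is standard for one filtration; compare \cite{CELW}.

\begin{lemma}\label{dec}
A morphism $f$ lies in $W^\bullet_{r,s}$ if and only if $D_{r,s}f$ lies in $W^\bullet_{0,0}$. The functor $D_{r,s}:(\Bif,W^\bullet_{r,s})\to(\Bif,W^\bullet_{0,0})$ is a homotopy equivalence with inverse $S_{r,s}$. Moreover
\[
D_{r+1,s}S_{1,0}=D_{r,s}=D_{r,s+1}S_{0,1}.
\]
\end{lemma}
\begin{proof}
Put $c=a+rn$. An element of $Z_r^{c,n}$ is a cycle of $\gr^a_{D_rF}K$ exactly when it lies in $Z_{r+1}^{c,n}$. It is a boundary exactly when it lies in $Z_r^{c+1,n}+dZ_r^{c-r,n-1}$. Hence $H^n(\gr^a_{D_rF}K)=E_{r+1}^{c,n}$. As the underlying complex is unchanged, the first assertion follows.

Substitution in the definitions gives $D_rS_rF=F$, $D_{r+1}S_1F=D_rF$ and $S_rD_rF\subset F$. The first identity shows that $S_{r,s}$ is homotopical, and the second gives the displayed formula. By the inclusion, the identity of $K$ is a morphism $S_{r,s}D_{r,s}K\to K$. It lies in $W^\bullet_{r,s}$ because $D_{r,s}$ turns it into an identity morphism.
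\end{proof}

\section{The bifiltered adjunction}

\begin{proposition}\label{adjoint}
The inclusion of $N$-multicomplexes into bifiltered complexes has a right adjoint $\Psi=\Psi_N$. It lifts to a right adjoint of the inclusion $\Alg_N\subset\Bif$.
\end{proposition}
\begin{proof}
Let $\cA$ be the algebra generated by $d_0,\dots,d_m$ with relations $\sum_{i+j=l}d_id_j=0$ for all $l$. Let $\cA^k_v$ be its part of degree $k$ and weight $v$, where $d_i$ has degree $1$ and weight $i$. Define $(\Psi K)^n_w$ to be the module of $R$-linear maps $\phi:\cA\to K$ such that
\begin{equation}\label{psi}
\phi(\cA^k_v)\subset K^{n+k}\an{w+v,\ m(n+k)-w-v},\qquad
d\phi(\alpha)=\sum_{i=0}^m\phi(d_i\alpha).
\end{equation}
The rule $(d_i\phi)(\alpha)=\phi(\alpha d_i)$ makes $\Psi K$ a bigraded left $\cA$-module, that is, an $N$-multicomplex. By \eqref{psi}, $\varepsilon(\phi)=\phi(1)$ is a morphism of bifiltered complexes $\Psi K\to K$. If $X$ is an $N$-multicomplex, a morphism $f:X\to K$ lifts through $\varepsilon$ by $\tilde f(x)(\alpha)=f(\alpha x)$. This is the only lift, since $\phi(\alpha)=\varepsilon(\alpha\phi)$.

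Now let $K\in\Bif$ and $\mu\in\cP(k)$. The chain map $\mu\circ\varepsilon^{\otimes k}:(\Psi K)^{\otimes k}\to K$ sends elements of degree $n$ and weight $w$ into $K^n\an{w,mn-w}$. It therefore lifts uniquely to a morphism $(\Psi K)^{\otimes k}\to\Psi K$. Each axiom of a $\cP$-algebra equates two morphisms of multicomplexes with target $\Psi K$. These agree after composing with $\varepsilon$, so they agree. For the same reason the lift of a morphism of algebras is a morphism of algebras.
\end{proof}

To study $\varepsilon$, we form its cone
\[
C^n=K^n\oplus(\Psi K)^{n+1},\qquad d_C(y,x)=(\varepsilon x-dy,\,dx),
\]
with the direct sum filtrations. Let $V^n=V^n(K)\subset C^n$ be the module of cycles, with the induced filtrations.

\begin{lemma}\label{recursion}
The map $x\mapsto d_C(0,x)=(\varepsilon x,dx)$ is a natural isomorphism
\[
(\Psi K)^n_w\xrightarrow{\ \cong\ }V^n\an{w,mn-w}.
\]
\end{lemma}
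\begin{proof}
It has the stated target because $\varepsilon$ and $d$ preserve the filtrations. Suppose $\phi\in(\Psi K)^n_w$ maps to zero. Then $\phi(1)=0$, and every $d_i\phi$ vanishes because these have distinct weights. So $\phi=0$.

Let $(y,x)\in V^n\an{w,mn-w}$. Then $x$ is a cycle of degree $n+1$ with weights in $[w,w+m]$. Hence $Y=\Psi K\oplus Re$, with $e$ of degree $n$ and weight $w$ and with $de=x$, is an $N$-multicomplex. Sending $e$ to $y$ extends $\varepsilon$ to a morphism $Y\to K$. Its lift $Y\to\Psi K$ is the identity on $\Psi K$, by uniqueness. The image of $e$ is then a preimage of $(y,x)$.
\end{proof}

So the cone is acyclic as soon as the submodules $V^n\an{w,mn-w}$ generate $V^n$. The next definition gives a form of this condition that is suited to induction.

\begin{definition}[regular and flabby objects]
For a bifiltered module $V$, let $\kappa_{a,b}(V)$ be the complex
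\[
0\to V\an{a+1,b+1}\xrightarrow{(1,-1)}V\an{a+1,b}\oplus V\an{a,b+1}\xrightarrow{\ +\ }V\an{a,b}\to0,
\]
which is exact except possibly at $V\an{a,b}$. We call $V$ \emph{$k$-regular} if $\kappa_{a,b}(V)$ is exact whenever $a+b<k$. A bifiltered complex is \emph{flabby} if each of its terms is $k$-regular for every $k$. A sequence $0\to K'\to K\to K''\to0$ of bifiltered complexes is \emph{strictly exact} if it is exact after applying $\an{a,b}$, for all $a,b$.
\end{definition}

A $k$-regular module is $k'$-regular for $k'\le k$. By induction on $k-a-b$, it satisfies
\begin{equation}\label{generation}
V\an{a,b}=\sum_{a\le w\le k-b}V\an{w,k-w}\qquad(a+b\le k).
\end{equation}
By \eqref{embed}, the term $X^n$ of an $N$-multicomplex is $mn$-regular.

\begin{remark}
A finite-dimensional vector space with two finite filtrations determines an equivariant vector bundle on $\mathbb P^1$ \cite{Kl}. Our condition is modelled on Castelnuovo--Mumford regularity of that bundle \cite[Lecture~14]{Mu}, with the sign of the index reversed. For bicomplexes over a field and without products, the comparison below is a relative of the Bernstein--Gelfand--Gelfand correspondence for $\mathbb P^1$ \cite{BGG}. These ideas motivate the argument, but no result about them is used.
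\end{remark}

\begin{lemma}\label{bounded}
Let $K$ be flabby and bounded above.
\begin{enumerate}[(1)]
\item $V^n(K)$ is $mn$-regular for every $n$.
\item Let $0\to K'\to K\to K''\to0$ be strictly exact, with $K'$ and $K''$ also flabby and bounded above. Then $\Psi$, and $V^n(-)\an{a,b}$ for $a+b\le mn+1$, carry it to short exact sequences.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{psi}, both $(\Psi K)^n$ and $V^n$ vanish for large $n$. We prove each part by descending induction on $n$.

(1) Suppose $V^n$ is $mn$-regular. By \eqref{generation} and Lemma~\ref{recursion}, the natural sequence
\begin{equation}\label{step}
0\to V^{n-1}\an{a,b}\to\bigl(K^{n-1}\oplus(\Psi K)^n\bigr)\an{a,b}\xrightarrow{d_C}V^n\an{a,b}\to0
\end{equation}
is exact for $a+b\le mn$. For $a+b\le mn-2$ we thus have a short exact sequence of complexes
\[
0\to\kappa_{a,b}(V^{n-1})\to\kappa_{a,b}(K^{n-1})\oplus\kappa_{a,b}\bigl((\Psi K)^n\bigr)\to\kappa_{a,b}(V^n)\to0.
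\]
Its middle and right terms are exact, so its left term is exact. Hence $V^{n-1}$ is $(mn-1)$-regular. Since $m\ge1$, it is $m(n-1)$-regular.

(2) Call a functor \emph{good} if it carries the given sequence to a short exact one. Suppose $V^n(-)\an{a,b}$ is good for $a+b\le mn+1$. By Lemma~\ref{recursion}, $\Psi(-)^n_w$ is good for every $w$. Hence the middle term of \eqref{step} is good. By the proof of (1), the sequence \eqref{step} is exact for each of $K'$, $K$, $K''$ when $a+b\le mn$. The nine lemma now shows that $V^{n-1}(-)\an{a,b}$ is good for $a+b\le mn$. This range includes $a+b\le m(n-1)+1$.
\end{proof}

\begin{proposition}\label{counit}
If $K$ is flabby, then $\varepsilon:\Psi K\to K$ is a filtered equivalence. Moreover, $\Psi$ carries strictly exact sequences of flabby complexes to short exact sequences.
\end{proposition}
\begin{proof}
Let $K_j$ be the quotient of $K$ by its terms of degree greater than $j$. It is flabby and bounded above. From \eqref{psi} we get $(\Psi K)^n_w=\varprojlim_j(\Psi K_j)^n_w$. Only finitely many weights of $\Psi K$ occur in $C^n\an{a,b}$, and kernels commute with limits, so also
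\[
V^n(K)\an{a,b}=\varprojlim_jV^n(K_j)\an{a,b}.
\]
The projection $K_{j+1}\to K_j$ belongs to a strictly exact sequence whose first term is the flabby complex $K^{j+1}$, placed in degree $j+1$. By Lemma~\ref{bounded}(2), the towers $(\Psi K_j)^n_w$ have surjective transition maps, and so do the towers $V^n(K_j)\an{a,b}$ for $a+b\le mn+1$.

Let $a+b<mn$. By Lemma~\ref{bounded}(1), the $\kappa_{a,b}(V^n(K_j))$ form a tower of short exact sequences. The tower of left-hand terms is surjective, because $(a+1)+(b+1)\le mn+1$. By the Mittag-Leffler criterion the limit is exact. Thus $V^n(K)$ is $mn$-regular.

Now let $v$ be a cycle of $F^aC$ of degree $n$. Since $\Fb$ is exhaustive, $v\in V^n\an{a,b}$ for some $b\le mn-a$. By \eqref{generation} and Lemma~\ref{recursion}, $v=d_C(0,x)$ with $x\in(\Psi K)^n\an{a,b}$. So $F^aC$ is acyclic, and by symmetry so is every $\Fb^bC$. Lemma~\ref{detect} gives the first assertion.

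For the second, Lemma~\ref{bounded}(2) gives exact sequences $0\to\Psi K'_j\to\Psi K_j\to\Psi K''_j\to0$. In each degree and weight the left-hand tower is surjective, so the limit is exact.
\end{proof}

To make an algebra flabby we use a unital dg algebra $\Omega=\Omega^0\oplus\Omega^1$ modelling the interval. If $R$ is a $\QQ$-algebra, take $\Omega=R[t]\oplus R[t]\,dt$. Otherwise take the simplicial cochains, with basis $1,t,dt$ and relations
\[
t^2=t,\qquad t\cdot dt=0,\qquad dt\cdot t=dt.
\]
In both cases there are dg algebra maps $e_0,e_1:\Omega\to R$ with $e_i(t)=i$. Their common kernel $\Omega_c$ is a free graded module, and
\begin{equation}\label{omega}
\Omega=R(1-t)\oplus Rt\oplus\Omega_c
\end{equation}
as graded modules. The differential maps $\Omega^0\cap\ker e_0$ bijectively onto $\Omega^1$. Its inverse, extended by zero on $\Omega^0$, is a homotopy $h$ with $dh+hd=\id-e_0$.

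If $K$ is a dg $\cP$-algebra, so is $K\otimes\Omega$, with operations
\[
\mu(x_1\otimes\omega_1,\dots,x_k\otimes\omega_k)=\pm\,\mu(x_1,\dots,x_k)\otimes\omega_1\cdots\omega_k.
\]
For a symmetric operad this requires $\Omega$ to be commutative, which is the only reason for \eqref{hyp}. We keep the names $e_0,e_1,h$ for the induced maps on $K\otimes\Omega$.

\begin{lemma}\label{flabby}
For $K\in\Bif$, let $QK$ be the algebra $K\otimes\Omega$ with filtrations
\[
F^aQK=e_0^{-1}(F^aK),\qquad\Fb^bQK=e_1^{-1}(\Fb^bK).
\]
Then $QK$ is a flabby object of $\Bif$, and $x\mapsto x\otimes1$ is a natural filtered equivalence $K\to QK$.
\end{lemma}
\begin{proof}
The filtrations are exhaustive and multiplicative, being preimages of such filtrations under algebra maps. By \eqref{omega},
\[
QK\an{a,b}=\bigl(F^aK\otimes(1-t)\bigr)\oplus\bigl(\Fb^bK\otimes t\bigr)\oplus(K\otimes\Omega_c).
\]
The first summand lies in $QK\an{a,b+1}$ and the other two lie in $QK\an{a+1,b}$. So $QK$ is flabby. As complexes, $F^aQK=F^aK\oplus(K\otimes\ker e_0)$ and $\Fb^bQK=\Fb^bK\oplus(K\otimes\ker e_1)$. Both $\ker e_0$ and $\ker e_1$ are contractible, so Lemma~\ref{detect} applies.
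\end{proof}

For $X\in\Alg_N$, let
\begin{equation}\label{eta}
\eta:X\to\Psi QX
\end{equation}
be the lift of $X\to QX$. It is a filtered equivalence, because $\varepsilon$ and $\varepsilon\eta$ are.

\begin{theorem}\label{comparison}
For $N\ge2$, $r,s\ge0$ and $\bullet\in\{\spe,\pp\}$, the functor
\[
D_{r,s}:(\Alg_N,W^\bullet_{r,s})\longrightarrow(\Bif,W^\bullet_{0,0})
\]
is a homotopy equivalence, with inverse $\Psi QS_{r,s}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{counit} and Lemma~\ref{flabby}, the natural maps $K\to QK\leftarrow\Psi QK$ are filtered equivalences, and so belong to $W^\bullet_{r,s}$. By two-out-of-three, $\Psi Q$ preserves $W^\bullet_{r,s}$. These maps and \eqref{eta} make $\Psi Q$ a homotopy inverse of the inclusion $(\Alg_N,W^\bullet_{r,s})\subset(\Bif,W^\bullet_{r,s})$. Now compose with Lemma~\ref{dec}.
\end{proof}

For the spectral equivalences the two filtrations decouple. Let $W^{\gr}$ be the class of morphisms of $\Fil$ that are quasi-isomorphisms on associated graded complexes.

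\begin{proposition}\label{splitting}
The functor $K\mapsto\bigl((K,F),(K,\Fb)\bigr)$ is a homotopy equivalence
\[
(\Bif,W^{\spe}_{0,0})\longrightarrow(\Fil,W^{\gr})\times(\Fil,W^{\gr}).
\]
\end{proposition}
\begin{proof}
Send a pair $(A,B)$ of filtered algebras to $A\times B$, with
\[
F^a(A\times B)=F^aA\times B,\qquad\Fb^b(A\times B)=A\times F^bB.
\]
These filtrations are exhaustive and multiplicative. The projections $(A\times B,F)\to A$ and $(A\times B,\Fb)\to B$ are isomorphisms on associated graded complexes. So this functor is homotopical, and one composite is naturally weakly equivalent to the identity. For the other composite, the diagonal $K\to K\times K$ is an isomorphism on $\gr_F$ and on $\gr_{\Fb}$.
\end{proof}

\section{Model structures}

Fix $r,s\ge0$, and call $(r,s)$-fibrations simply fibrations. By \cite[Theorem~3.1.2]{CLW}, the fibrations and the class $W^{\spe}_{r,s}$ define a cofibrantly generated model structure on $N$-multicomplexes. We need only the following consequence. There are sets $J$ and $I^{\spe}$ of morphisms of $N$-multicomplexes such that the right lifting property against $J$ characterizes the fibrations, and the right lifting property against $I^{\spe}$ characterizes the fibrations in $W^{\spe}_{r,s}$.

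\begin{lemma}\label{generators}
There is a set $I^{\pp}$ of morphisms of $N$-multicomplexes such that the right lifting property against $I^{\pp}$ characterizes the fibrations in $W^{\pp}_{r,s}$.
\end{lemma}
\begin{proof}
We replace $L_{a,b}D_{r,s}$ by a functor that is representable in each degree. For a multicomplex $X$, let $\widehat X$ be the complex with terms $\prod_wX^n_w$. Define subcomplexes $F^a\widehat X$ and $\Fb^b\widehat X$ by using products in \eqref{embed}. They do not exhaust $\widehat X$, but the formulas for $D_{r,s}$ and $L_{a,b}$ still make sense. Put $\widehat L_{a,b}(X)=L_{a,b}(D_{r,s}\widehat X)$.

Splitting off the components of weight at least $a+r(n+1)$ gives
\begin{equation}\label{tail}
(D_rF)^a\widehat X^n=(D_rF)^aX^n+F^{a+r(n+1)}\widehat X^n.
\end{equation}
Also $X\cap(D_rF)^a\widehat X=(D_rF)^aX$. Hence $(D_rF)^a\widehat X/(D_rF)^aX$ is the subcomplex of $\widehat X/X$ represented by families whose weights are bounded below. In the same way, $(D_s\Fb)^b\widehat X/(D_s\Fb)^bX$ is the subcomplex represented by families whose weights are bounded above. The complex $\widehat X/X$ is the direct sum of these two. So the cokernel of the inclusion $L_{a,b}(D_{r,s}X)\to\widehat L_{a,b}(X)$ is the homotopy fibre of an isomorphism, and is acyclic. By Lemmas~\ref{detect} and~\ref{dec},
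\begin{equation}\label{criterion}
f\in W^{\pp}_{r,s}\iff\text{every $\widehat L_{a,b}(f)$ is a quasi-isomorphism.}
\end{equation}

Next let $f$ be a fibration. It is surjective in each degree and weight, hence on every $Z_0^{c,n}$. By \eqref{pages} and induction on $i\le r$, it is surjective on every $Z_i^{c,n}$. By \eqref{tail}, it is then surjective on $(D_rF)^a\widehat X$. The same holds for $\Fb$, so every $\widehat L_{a,b}(f)$ is surjective.

An element of $\widehat L_{a,b}(X)^n$ is a family of elements of $X$, of prescribed degrees and weights, subject to homogeneous $\cA$-linear equations with finitely many terms each. So this functor is represented by the multicomplex $\mathbf D^n_{a,b}$ with those generators and relations. The functor of cycles of degree $n+1$ is likewise represented by some $\mathbf S^{n+1}_{a,b}$. The differential corresponds to a morphism $\mathbf S^{n+1}_{a,b}\to\mathbf D^n_{a,b}$.

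By the Yoneda lemma, $f$ lifts against these morphisms for all $n$ exactly when $\widehat L_{a,b}(f)$ lifts against the inclusions of spheres into disks in complexes of $R$-modules. This means that $\widehat L_{a,b}(f)$ is a surjective quasi-isomorphism \cite[Propositions~2.3.4 and~2.3.5]{Ho}. Let $I^{\pp}$ consist of $J$ and all the morphisms $\mathbf S^{n+1}_{a,b}\to\mathbf D^n_{a,b}$. The lemma follows from \eqref{criterion} and the surjectivity just proved.
\end{proof}

\begin{lemma}\label{path}
Let $K\in\Bif$ be flabby. The diagonal of $\Psi K$ factors in $\Alg_N$ as a morphism in $W^{\pp}_{r,s}$ followed by a fibration.
\end{lemma}
\begin{proof}
Let $PK$ be the algebra $K\otimes\Omega$ with filtrations
\begin{align*}
F^aPK&=(F^aK\otimes\Omega^0)\oplus(F^{a-r}K\otimes\Omega^1),\\
\Fb^bPK&=(\Fb^bK\otimes\Omega^0)\oplus(\Fb^{b-s}K\otimes\Omega^1).
\end{align*}
These are multiplicative filtrations by subcomplexes. The diagonal of $K$ factors in $\Bif$ as
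\[
K\xrightarrow{\ \iota\ }PK\xrightarrow{\ p\ }K\times K,\qquad\iota(x)=x\otimes1,\quad p=(e_0,e_1).
\]
Each term of $PK$ and of $\ker p=K\otimes\Omega_c$ is a direct sum of terms of $K$ with reindexed filtrations. So both complexes are flabby. By \eqref{omega}, the sequence $0\to\ker p\to PK\to K\times K\to0$ splits in each degree as a sequence of bifiltered modules, and is therefore strictly exact. By Proposition~\ref{counit}, $\Psi p$ is surjective. By the same proposition, $\varepsilon$ identifies $\Psi\iota$ and $\Psi p$ with $\iota$ and $p$ on total cohomology and on all pages of index at least $1$. It remains to examine $\iota$ and $p$.

The homotopy $h$ sends $F^cPK$ into $F^{c-r}PK$. If $x\in(D_rF)^a(PK)^n$, then
\[
hx\in F^{a+r(n-1)},\qquad dhx=x-\iota e_0x-h\,dx\in F^{a+rn}.
\]
So $h$ preserves $(D_rF)^a$, and likewise $(D_s\Fb)^b$. Thus $\iota$ is a chain homotopy equivalence on each of these subcomplexes. Lemmas~\ref{detect} and~\ref{dec} give $\iota\in W^{\pp}_{r,s}$.

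Let $1\le i\le r$ and $x,x'\in Z_i^{c,n}(K)$. The element $x\otimes(1-t)+x'\otimes t$ lies in $F^cPK$ and maps to $(x,x')$. Its differential
\[
dx\otimes(1-t)+dx'\otimes t+(-1)^n(x'-x)\otimes dt
\]
lies in $F^{c+i}PK$, because $F^cK\otimes dt\subset F^{c+r}PK$. So $p$ is surjective on ${}'E_i$. The same argument applies to ${}''E_j$ for $1\le j\le s$. Since $\Psi(K\times K)=\Psi K\times\Psi K$, the morphisms $\Psi\iota$ and $\Psi p$ give the required factorization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The category $\Alg_N$ is a finitary many-sorted variety. It is thus locally presentable, and the forgetful functor to $N$-multicomplexes has a left adjoint $T$. By adjunction, the right lifting property against $TJ$ characterizes the fibrations. The right lifting property against $TI^\bullet$ characterizes the fibrations in $W^\bullet_{r,s}$. By the recognition theorem \cite[Theorem~2.1.19]{Ho}, it suffices to show that a morphism $i:A\to B$ with the left lifting property against all fibrations lies in $W^{\pp}_{r,s}$. We use Quillen's path object argument \cite[II.4]{Qu}.

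The map from $A$ to the terminal algebra $0$ is a fibration, so there is $\rho:B\to A$ with $\rho i=\id$. Apply Lemma~\ref{path} to $K=QB$, obtaining
\[
\Psi K\xrightarrow{\ c\ }Y\xrightarrow{(p_0,p_1)}\Psi K\times\Psi K.
\]
Both $p_0$ and $p_1$ lie in $W^{\pp}_{r,s}$, since $c$ does. Let $\eta:B\to\Psi K$ be the filtered equivalence \eqref{eta}. The morphisms $c\eta i:A\to Y$ and $(\eta,\eta i\rho):B\to\Psi K\times\Psi K$ form a commutative square with $i$ and $(p_0,p_1)$. A lift $H:B\to Y$ satisfies $p_0H=\eta$ and $p_1H=\eta i\rho$.

By two-out-of-three, first $H$, then $\eta i\rho$, and then $i\rho$ lie in $W^{\pp}_{r,s}$. Together with $\rho i=\id$, this shows that $i$ is bijective on ${}'E_{r+1}$, on ${}''E_{s+1}$ and on total cohomology. The model structure therefore exists and is combinatorial. It is right proper because all objects are fibrant.
\end{proof}

The two structures have the same fibrations, so $(\Alg_N)^{\spe}_{r,s}$ is a right Bousfield localization of $(\Alg_N)^{\pp}_{r,s}$.

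\section{Quillen equivalences}

Let $N\ge3$ and $Y\in\Alg_{N-1}$. Define $\bj_\pm Y\in\Alg_N$ to be the same dg algebra, with weights
\[
(\bj_+Y)^n_w=Y^n_w,\qquad(\bj_-Y)^n_w=Y^n_{w-n}.
\]
These functors identify $\Alg_{N-1}$ with the full subcategories of $\Alg_N$ given by $d_{N-1}=0$ and by $d_0=0$, respectively. The left adjoint $\bq_+$ divides by the smallest ideal that is a submulticomplex and contains the image of $d_{N-1}$. The left adjoint $\bq_-$ does the same with $d_0$, and then undoes the change of weights. For the trivial operad these are the adjunctions of \cite[Section~3]{Hu}. In the case of $\bj_-$, the identification multiplies degree $n$ by $(-1)^{n(n-1)/2}$.

\begin{proof}[Proof of Theorem~\ref{main}(2)--(4)]
(2) Comparing \eqref{embed} for $N$ and for $N-1$ gives equalities in $\Bif$:
\[
\bj_+Y=S_{0,1}Y,\qquad\bj_-Y=S_{1,0}Y.
\]
By Lemma~\ref{dec}, $D_{r,s+1}\bj_+=D_{r,s}$. Thus $\bj_+$ carries $W^\bullet_{r,s}$ into $W^\bullet_{r,s+1}$. It preserves surjections and leaves ${}'E$ unchanged. By \eqref{pages}, ${}''E_{j+1}(\bj_+Y)={}''E_j(Y)$ for $j\ge0$, up to reindexing. So $\bj_+$ carries $(r,s)$-fibrations to $(r,s+1)$-fibrations, and is right Quillen.

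As $\bj_+$ is homotopical, its right derived functor is the functor it induces on homotopy categories. By Theorem~\ref{comparison}, both $D_{r,s+1}$ on $\Alg_N$ and $D_{r,s}$ on $\Alg_{N-1}$ induce equivalences with the homotopy category of $(\Bif,W^\bullet_{0,0})$. The equality $D_{r,s+1}\bj_+=D_{r,s}$ now shows that $\bj_+$ induces an equivalence. Hence $\bq_+\dashv\bj_+$ is a Quillen equivalence \cite[Proposition~1.3.13]{Ho}. Exchanging the two filtrations proves the assertion for $\bq_-\dashv\bj_-$.

(3) For $\bullet=\pp$, combine Theorem~\ref{comparison} with Lemma~\ref{detect}. For $\bullet=\spe$, combine it with Proposition~\ref{splitting}.

(4) By (3), the two model categories have equivalent underlying $\infty$-categories. Every combinatorial model category is Quillen equivalent to a simplicial combinatorial one \cite{Du}. Two simplicial combinatorial model categories with equivalent underlying $\infty$-categories are joined by a chain of Quillen equivalences \cite[Remark~A.3.7.7]{Lu}.
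\end{proof}

We now compare with pluripotential homotopy theory. From here on, $R=\Bbbk$ is a field of characteristic zero. For a bicomplex $X$, write $X^{p,q}=X^{p+q}_p$, $\partial=d_1$ and $\bar\partial=d_0$, as is usual in geometry. Its Bott--Chern and Aeppli cohomologies are
\[
H_{BC}=\frac{\ker\partial\cap\ker\bar\partial}{\operatorname{im}\partial\bar\partial},\qquad
H_A=\frac{\ker\partial\bar\partial}{\operatorname{im}\partial+\operatorname{im}\bar\partial}.
\]
In Stelzig's model structures on $\ZZ^2$-graded bicomplexes and on their commutative algebras \cite{St}, the fibrations are the surjections. The weak equivalences are the maps inducing isomorphisms on $H_{BC}$ and $H_A$.

\begin{proposition}\label{stelzig}
A morphism of bicomplexes over $\Bbbk$ lies in $W^{\pp}_{0,0}$ if and only if it induces isomorphisms on $H_{BC}$ and $H_A$.
\end{proposition}
\begin{proof}
Suppose $f$ induces isomorphisms on $H_{BC}$ and $H_A$. By \cite[Theorem~1.21]{St}, there is a morphism $g$ such that $fg-\id$ and $gf-\id$ both have the form $[\partial,[\bar\partial,u]]$, with $u$ of bidegree $(-1,-1)$. Since
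\[
[\partial,[\bar\partial,u]]=-[\bar\partial,[\partial,u]]=[d,[\bar\partial,u]],
\]
$f$ is a quasi-isomorphism for each of $\partial$, $\bar\partial$ and $d$. So $f\in W^{\pp}_{0,0}$.

For the converse we recall the usual computation with the Bigolin--Schweitzer complex. The difference map $F^aX\oplus\Fb^bX\to X$ has kernel $\bigoplus_{p\ge a,\,q\ge b}X^{p,q}$, which lives in degrees at least $a+b$. Its cokernel is $\bigoplus_{p<a,\,q<b}X^{p,q}$, which lives in degrees at most $a+b-2$. This gives a natural exact sequence
\begin{multline*}
0\to H^{a+b-1}L_{a,b}(X)\to\Bigl(\frac{X}{\operatorname{im}\partial+\operatorname{im}\bar\partial}\Bigr)^{a-1,b-1}\\
\longrightarrow(\ker\partial\cap\ker\bar\partial)^{a,b}\to H^{a+b}L_{a,b}(X)\to0.
\end{multline*}
The middle map is $\bar\partial\partial$, because $d(\partial z,-\bar\partial z,z)=(\bar\partial\partial z,\bar\partial\partial z,0)$ for $z\in X^{a-1,b-1}$. Therefore
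\[
H^{a+b-1}L_{a,b}(X)\cong H_A^{a-1,b-1}(X),\qquad H^{a+b}L_{a,b}(X)\cong H_{BC}^{a,b}(X),
\]
and Lemma~\ref{detect} completes the proof.
\end{proof}

\begin{corollary}\label{answer}
Let $\cP$ be the operad of unital commutative algebras over $\Bbbk$. Then $(\Alg_2)^{\pp}_{0,0}$ is Stelzig's model category, and
\[
\bq_+\bq_-:(\Alg_4)^{\pp}_{1,1}\ \rightleftarrows\ (\Alg_2)^{\pp}_{0,0}:\bj_-\bj_+
\]
is a Quillen equivalence. Its right adjoint sends $(B,\bar\partial,\partial)$ to $(B,0,\bar\partial,\partial,0)$.
\end{corollary}
\begin{proof}
The $(0,0)$-fibrations are the surjections, so Proposition~\ref{stelzig} identifies the two model structures. Now apply Theorem~\ref{main}(2) twice.
\end{proof}

This answers the question in the last remark of \cite{Hu}. With the weak equivalences of \cite{CLW,Hu}, the answer would have been negative.

\begin{proposition}\label{different}
For unital commutative algebras over $\Bbbk$, there are no $N,r,s$ for which the homotopy category of $(\Alg_N)^{\spe}_{r,s}$ is equivalent to that of Stelzig's model category.
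\end{proposition}
\begin{proof}
By Theorem~\ref{comparison} and Proposition~\ref{splitting}, the first homotopy category is equivalent to $\mathcal H\times\mathcal H$, where $\mathcal H=\Fil[(W^{\gr})^{-1}]$. The initial and terminal algebras go to $(\Bbbk,\Bbbk)$ and $(0,0)$, and $\Bbbk\not\cong0$ in $\mathcal H$. So the initial object is the product $(\Bbbk,0)\times(0,\Bbbk)$ of two objects, neither of which is terminal.

Suppose that $\Bbbk\cong A\times B$ in Stelzig's homotopy category. All objects are fibrant, so this is the ordinary product, and the unit $\Bbbk\to A\times B$ is a filtered equivalence. The total cohomology of $A\times B$ is one-dimensional, so we may assume $H(B)=0$. The maps $H(F^a\Bbbk)\to H(\Bbbk)$ are injective, hence so are their direct summands $H(F^aB)\to H(B)$. Thus every $F^aB$ is acyclic, and likewise every $\Fb^bB$. By Lemma~\ref{detect}, $B$ is terminal in the homotopy category.
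\end{proof}

\begin{remark}
Let $M$ be an almost complex manifold and $A(M)$ its algebra of complex-valued forms. Giving weight $2p+q$ to forms of type $(p,q)$ makes $A(M)$ a commutative algebra in $4$-multicomplexes, with $(d_0,d_1,d_2,d_3)=(\bar\mu,\bar\partial,\partial,\mu)$. By Theorem~\ref{comparison}, its image under the derived equivalence of Corollary~\ref{answer} is the commutative algebra in bicomplexes
\[
B(M)=\Psi_2\,Q\,D_{1,1}A(M).
\]
This formula needs no cofibrant replacement and is functorial for pseudoholomorphic maps. The filtered equivalences $B(M)\to QD_{1,1}A(M)\leftarrow D_{1,1}A(M)$ show that $B(M)$ is quasi-isomorphic to the de Rham algebra of $M$. They also identify its $\bar\partial$-cohomology with ${}'E_2(A(M))$, the Dolbeault cohomology of \cite{CW}. If $M$ is complex, then $D_{1,1}A(M)$ is the usual bigraded algebra of forms, and \eqref{eta} is a pluripotential weak equivalence from it to $B(M)$.

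The pluripotential homotopy type therefore extends from complex to almost complex manifolds. We do not claim that $B(M)$ has a model concentrated in bidegrees $0\le p,q\le\dim_{\mathbb C}M$. Such a model exists when $M$ is complex, and we do not know whether its existence gives a useful obstruction to integrability.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGG} I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand. Algebraic bundles over $\mathbb P^n$ and problems of linear algebra. \emph{Funct. Anal. Appl.} 12 (1978).

\bibitem{Br1} J.~A. Brotherston. A distributive lattice of model structures relating to spectral sequences. arXiv:2402.09893.

\bibitem{Br2} J.~A. Brotherston. Monoidal model structures on filtered chain complexes relating to spectral sequences. arXiv:2402.09207.

\bibitem{CELW} J.~Cirici, D.~Egas Santander, M.~Livernet, and S.~Whitehouse. Model category structures and spectral sequences. arXiv:1805.00374.

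\bibitem{CLW} J.~Cirici, M.~Livernet, and S.~Whitehouse. Model category structures on truncated multicomplexes for complex geometry. arXiv:2501.13509.

\bibitem{CW} J.~Cirici and S.~O. Wilson. Dolbeault cohomology for almost complex manifolds. \emph{Adv. Math.} 391 (2021).

\bibitem{De} P.~Deligne. Th\'eorie de Hodge II. \emph{Publ. Math. IH\'ES} 40 (1971).

\bibitem{Du} D.~Dugger. Combinatorial model categories have presentations. \emph{Adv. Math.} 164 (2001).

\bibitem{DK} W.~G. Dwyer and D.~M. Kan. Calculating simplicial localizations. \emph{J. Pure Appl. Algebra} 18 (1980).

\bibitem{FGLW} X.~Fu, A.~Guan, M.~Livernet, and S.~Whitehouse. Model category structures on multicomplexes. arXiv:2001.10873.

\bibitem{Ho} M.~Hovey. \emph{Model Categories}. Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{Hu} J.~Hu. Quillen equivalences for truncated multicomplexes. arXiv:2608.07227.

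\bibitem{Kl} A.~A. Klyachko. Equivariant bundles on toral varieties. \emph{Math. USSR-Izv.} 35 (1990).

\bibitem{Lu} J.~Lurie. \emph{Higher Topos Theory}. Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{MS} P.~Magalh\~aes and A.~Sopena-Gilboy. The inflation functor in pluripotential homological algebra. arXiv:2605.22418.

\bibitem{Mu} D.~Mumford. \emph{Lectures on Curves on an Algebraic Surface}. Ann. of Math. Stud. 59, Princeton Univ. Press, 1966.

\bibitem{Qu} D.~Quillen. \emph{Homotopical Algebra}. Lecture Notes in Math. 43, Springer, 1967.

\bibitem{SG} A.~Sopena-Gilboy. Pluripotential operadic calculus. arXiv:2606.16538.

\bibitem{St} J.~Stelzig. Pluripotential homotopy theory. \emph{Adv. Math.} 460 (2025).

\end{thebibliography}
\end{document}
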